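\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\map{\mathrm{map}}
\def\cat{\mathrm{cat}}

\begin{document}

\title[A Vanishing Theorem for Cyclic Maps]{A Short Proof of a
Vanishing Theorem for Rational Cyclic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lupton and Smith showed that a map from a space with evenly graded
rational cohomology to a space of finite rational category is
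rationally trivial if its rationalization factors through an
$H$-space. We prove this directly from the open-cover definition of
category. The argument needs no minimal models, no induction and no
mapping theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ and $X$ be based spaces. Following Varadarajan \cite{Var},
call $f\colon A\to X$ \emph{cyclic} if some map $A\times X\to X$
restricts, up to homotopy, to $f$ on $A$ and to the identity on $X$.
The homotopy classes of such maps form a set $G(A,X)$, and $G(S^n,X)$
is the Gottlieb group $G_n(X)$ of \cite{Go}. Taking adjoints shows
that a cyclic map factors through $\map(X,X;1)$, the space of unbased
self-maps homotopic to the identity. Composition makes this an
$H$-space.

Write $\cat(X)\leq m$ if $X$ is the union of $m+1$ open sets, each
contractible in $X$. For simply connected $X$, with rationalization
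$X_\Q$, put $\cat_0(X)=\cat(X_\Q)$. F\'elix and Halperin
\cite[Th.III]{F-H} proved that the groups $G_{2n}(X_\Q)$ vanish when
$\cat_0(X)$ is finite. Lupton and Smith extended this as follows.

\begin{theorem}[{\cite[Th.3.2]{L-S}}]\label{thm:main}
Let $A$ and $X$ be simply connected CW complexes with rational
homology of finite type, such that $H^{\mathrm{odd}}(A;\Q)=0$ and
$\cat_0(X)<\infty$. If $f\colon A\to X$ is a map for which
$f_\Q\colon A_\Q\to X_\Q$ factors up to homotopy through an
$H$-space, then $f_\Q$ is null-homotopic.
\end{theorem}

The proof in \cite{L-S} is carried out with Sullivan models. It first
adjusts the factorization by an explicit DG homotopy, and then runs an
induction over the generators of the minimal model of $X$. In each
even degree it applies the F\'elix--Halperin mapping theorem to a
quotient of that model \cite[Lem.3.3]{L-S}. Later, F\'elix and Lupton
determined $G(A,X_\Q)$ for every nilpotent finite complex $X$
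\cite[Th.1.10]{F-Lu}. This gives another proof for cyclic maps into a
finite complex, which also depends on the mapping theorem.

Our aim is to prove \thmref{thm:main} without these tools. In
\secref{sec:fibres} we consider a map $g\colon K\to X$ and the
restriction of rational cohomology classes from $K$ to the homotopy
fibre of $g$. If $X$ has finite category, then the kernel of this
restriction consists of nilpotent elements (\lemref{lem:cup}). If the
kernel is zero, then $g$ is rationally trivial (\propref{prop:null}).
So no rationally essential map to a space of finite category can start
from a space whose cohomology is free of nilpotents
(\thmref{thm:reduced}). In \secref{sec:category} we observe that the
map of \thmref{thm:main} factors through a space with polynomial
cohomology, which completes the proof. The $H$-space may be arbitrary,
and the finite type hypothesis on $X$ is not used.
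\secref{sec:examples} shows that \thmref{thm:reduced} is best
possible.

We use three classical theorems, none of which concerns a space of
finite category as a target. Recall that the James construction $JB$
of a based CW complex $B$ is the free monoid on $B$ with the basepoint
as unit, topologized as a quotient of $\coprod_k B^k$. It is a CW
complex, and is simply connected if $B$ is.
\begin{enumerate}
\item[(B)] (Berstein) For a connected CW complex $F$, the space
$(\Sigma F)_\Q$ is homotopy equivalent to a wedge of rational spheres
of dimensions $\geq2$. See \cite{Ber} or \cite[Th.24.5]{F-H-T}, and
\cite{Henn} for a version with no finiteness assumption.
\item[(J)] (James) For a connected CW complex $B$, the homology
$H_*(JB;\Q)$ is the tensor algebra on $\widetilde H_*(B;\Q)$. See
\cite{Jam} or \cite[Prop.3C.8]{Hat}.
\item[(H)] (Hopf) The rational cohomology of a connected $H$-space,
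if of finite type, is the tensor product of a polynomial algebra on
generators of even degree and an exterior algebra on generators of odd
degree. See \cite[Th.3C.4]{Hat}.
\end{enumerate}

Several ideas below have antecedents. \lemref{lem:cup} is a case of
Schwarz's cup-length bound for the genus of a fibration \cite{Sch}.
The argument for \propref{prop:null} is Eckmann--Hilton dual to a step
in the topological proof of the mapping theorem (\cite{F-Le},
\cite[Th.28.6]{F-H-T}), in which the splitting of a rational loop
space shows that a fibre inclusion is null-homotopic. A related use of
(B), for loopings of maps that vanish on homotopy groups, appears in
\cite{J-O}. The extension over the James construction is used for even
spheres in \cite[Prop.2.2]{F-Lu}. Finally, \thmref{thm:reduced} is
implicit in \cite{L-S} when $K$ is a product of spaces $K(\Q,2n)$. Our
contribution is the short route to \thmref{thm:main} that results from
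combining \lemref{lem:cup} with \propref{prop:null}.

We close with our conventions. Spaces are based and compactly
generated. From now on, homology and cohomology have rational
coefficients, and $H_*(f)$ and $H^*(f)$ are the homomorphisms induced
by $f$. A map $f$ is \emph{rationally trivial} if $f_\Q\simeq *$. The
elementary properties of rationalization may be found in \cite{H-M-R}.

\section{Generalities on Homotopy Fibres}\label{sec:fibres}

Throughout this section, $g\colon K\to X$ is a map of simply connected
CW complexes. Its homotopy fibre is
$$F=\{(k,\gamma)\in K\times X^{[0,1]}\mid
\gamma(0)=g(k),\ \gamma(1)=*\},$$
and $p\colon F\to K$ is the projection. Thus $g\circ p\simeq *$. Since
$K$ is connected and $X$ is simply connected, $F$ is path-connected.

\begin{lemma}[cf.~\cite{Sch}]\label{lem:cup}
If $\cat(X)\leq m$, then $u^{m+1}=0$ for every $u\in\ker H^*(p)$.
\end{lemma}

\begin{proof}
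Pulling back a cover of $X$ by sets contractible in $X$, we obtain an
open cover $U_0,\dots,U_m$ of $K$ with each $g|U_i$ null-homotopic. A
homotopy from $g|U_i$ to the constant map at the basepoint is the same
thing as a section of $p$ over $U_i$. Hence $u$ restricts to zero on
$U_i$, and so is the image of a class $u_i\in H^*(K,U_i)$. Then
$u^{m+1}$ is the image of
$u_0\cdots u_m\in H^*(K,U_0\cup\dots\cup U_m)=0$.
\end{proof}

The next result converts information about cohomology into a
null-homotopy.

\begin{proposition}\label{prop:null}
If $H^*(p)$ is injective, then $g$ is rationally trivial.
\end{proposition}

\begin{proof}
Replace $F$ by a CW approximation and form the cofibre sequence of
$p$. Since $g\circ p\simeq *$, the map $g$ extends over the mapping
cone $C$:
$$\xymatrix{F\ar[r]^{p} & K\ar[r]^{j}\ar[d]_{g} &
C\ar[r]^-{q}\ar@{-->}[dl] & \Sigma F.\\ & X}$$
It therefore suffices to show that $j_\Q\simeq *$. Note that $C$ is
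simply connected, because $K$ is simply connected and $F$ is
connected.

By hypothesis $H_*(p)$ is onto, so by exactness $H_*(q)$ is injective.
Use (B) to write $(\Sigma F)_\Q$ as a wedge of rational spheres. Their
fundamental classes form a basis of $\widetilde H_*(\Sigma F)$, and
some subset of this basis spans a complement to the image of
$\widetilde H_*(q)$. Let $r\colon(\Sigma F)_\Q\to W$ be the map that
collapses the spheres in that subset. Then $r\circ q_\Q\colon C_\Q\to
W$ is a homology isomorphism of simply connected rational spaces, and
hence a homotopy equivalence. But $(r\circ q_\Q)\circ j_\Q\simeq *$,
since $q\circ j\simeq *$. Thus $j_\Q\simeq *$.
\end{proof}

\section{Maps into a Space of Finite Category}\label{sec:category}

The two results of \secref{sec:fibres} combine as follows.

\begin{theorem}\label{thm:reduced}
Let $K$ and $X$ be simply connected CW complexes. If $H^*(K)$ has no
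non-zero nilpotent element and $\cat_0(X)<\infty$, then every map
$g\colon K\to X_\Q$ is null-homotopic.
\end{theorem}

\begin{proof}
Let $p\colon F\to K$ be the homotopy fibre of $g$. By
\lemref{lem:cup}, every element of $\ker H^*(p)$ is nilpotent, and
therefore zero. By \propref{prop:null}, $g_\Q\simeq *$. Since its
target is rational, $g$ factors through $g_\Q$, and so $g\simeq *$.
\end{proof}

The only role of the $H$-space in \thmref{thm:main} is to supply a
suitable $K$.

\begin{proof}[Proof of \thmref{thm:main}]
Write $f_\Q\simeq w\circ h$, where $h\colon A_\Q\to Y$ and $w\colon
Y\to X_\Q$, and $Y$ is an $H$-space. A CW approximation of $Y$ is
again an $H$-space, and $h$ lifts to it up to homotopy. So we may take
$Y$ to be a CW complex. By homotopy extension, we may also take its
basepoint to be a strict two-sided unit.

Put $K=J(A_\Q)$. The formula
$$\bar h(a_1a_2\cdots a_k)=
h(a_1)\cdot\big(h(a_2)\cdot(\,\cdots h(a_k))\big)$$
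is unaffected by deleting a letter equal to the basepoint. It thus
defines an extension $\bar h\colon K\to Y$ of $h$. By (J) and the
hypotheses on $A$, the cohomology $H^*(K)$ is of finite type and
vanishes in odd degrees. As $K$ is an $H$-space, (H) shows that
$H^*(K)$ is a polynomial algebra, so it has no non-zero nilpotent
element. By \thmref{thm:reduced}, $w\circ\bar h$ is null-homotopic.
Hence so is its restriction $w\circ h\simeq f_\Q$.
\end{proof}

We recover the consequences for cyclic maps and Gottlieb groups.

\begin{corollary}[cf.~{\cite[Cor.3.4]{L-S}} and {\cite[Th.III]{F-H}}]
For $A$ and $X$ as in \thmref{thm:main}, the set $G(A_\Q,X_\Q)$ has a
single element, and every cyclic map $A\to X$ is rationally trivial.
In particular, $G_{2n}(X_\Q)=0$ for all $n\geq1$.
\end{corollary}

\begin{proof}
A cyclic map $A_\Q\to X_\Q$ factors through the $H$-space
$\map(X_\Q,X_\Q;1)$, so it is null-homotopic by \thmref{thm:main}.
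Rationalization preserves finite products, and hence takes cyclic maps
to cyclic maps. This gives the second assertion. For the third, apply
the second to maps $S^{2n}\to X_\Q$.
\end{proof}

If $A$ is a finite complex and $X$ has finitely generated homotopy
groups, then $[A,X]\to[A_\Q,X_\Q]$ is finite-to-one
\cite[Cor.II.5.4]{H-M-R}. In that case we conclude, as in \cite{L-S},
that only finitely many classes in $[A,X]$ have cyclic
rationalization. In particular, $G(A,X)$ is finite.

\section{Examples}\label{sec:examples}

Examples showing the need for the hypotheses on $A$ and $X$ in
\thmref{thm:main} are given in \cite[Sec.4]{L-S}. Here we mark out the
scope of \thmref{thm:reduced}. First, its domain need not be an
$H$-space.

\begin{example}
Let $K=\C P^\infty/\C P^1$. Then $H^*(K)$ is the subalgebra
$\Q[t^2,t^3]$ of $H^*(\C P^\infty)=\Q[t]$. This is not a polynomial
algebra, so $K_\Q$ is not an $H$-space. It is an integral domain,
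however. Thus every map from $K$ to a simply connected space of finite
rational category is rationally trivial.
\end{example}

Second, the condition on $H^*(K)$ is necessary as well as sufficient.

\begin{example}
Suppose that $K$ is simply connected and that $H^*(K)$ contains a
non-zero nilpotent element. Taking its component of highest degree, we
find $0\neq u\in H^n(K)$ with $n\geq2$ and $u^{k+1}=0$ for some
$k\geq1$. If $n$ is odd, then $u$ is an essential map from $K$ to
$K(\Q,n)\simeq S^n_\Q$, a space of category one. If $n$ is even, let
$\iota$ be the fundamental class of $K(\Q,n)$. Then $u$ lifts to the
homotopy fibre $E$ of
$$\iota^{k+1}\colon K(\Q,n)\to K\big(\Q,n(k+1)\big),$$
and the lift is essential because $u\neq0$. The Gysin sequence gives
$H^*(E)=\Q[\iota]/(\iota^{k+1})$. So the simply connected rational
space $E$ has the homotopy type of a finite-dimensional complex, and
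hence has finite category. In both cases, $K$ admits an essential map
to a rational space of finite category.
\end{example}

\end{document}
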